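\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Limit shape of the epidemic region]{Limit shape and exact rate of accelerated expansion of the epidemic region in a nonlocal free boundary model in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an epidemic model with nonlocal diffusion, nonlocal reaction and a free boundary in any dimension, without radial symmetry. The boundary moves with the outward nonlocal flux. In one dimension this is the model whose order of acceleration was found by Du, Ni and Wang. We prove global existence and uniqueness, allowing changes of topology, and determine the asymptotic shape of a spreading epidemic. If the dispersal has a nondegenerate regularly varying tail and infinite first moment, the epidemic region divided by an explicit function of time converges to a convex body. This body depends only on the exponent and the angular distribution of the tail. It is the unique solution of an integral equation for its chord lengths, and is an explicit zonoid at the critical exponent. If the first moment is finite, the region grows linearly and its limit is the Wulff shape of the semi-wave speeds.
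\end{abstract}

\maketitle

\section{Introduction}

We consider the following model for a cholera-type epidemic which occupies an unknown compact region $\Omega(t)\subset\R^N$, $N\ge1$:
\begin{equation}\label{P}
\begin{cases}
u_t=d_1(J_1*u-u)-a_{11}u+a_{12}K*v,& t>0,\ x\in\inte\Omega(t),\\
v_t=d_2(J_2*v-v)-a_{22}v+G(u),& t>0,\ x\in\inte\Omega(t),\\
u=v=0,& t>0,\ x\notin\inte\Omega(t),\\
V_\nu=H[U(\cdot,t)](x,\nu),& t>0,\ x\in\partial\Omega(t),\\
\Omega(0)=\Omega_0,\quad U(\cdot,0)=U_0=(u_0,v_0).
\end{cases}
\end{equation}
Here $U=(u,v)$, $V_\nu$ is the velocity of $\partial\Omega(t)$ along its outer normal $\nu$, and
\begin{equation}\label{H}
H[U](x,p):=\mu\int_{\R^N}(z\cdot p)_+\int_0^1\big[J_1(z)u(x-sz)+\rho J_2(z)v(x-sz)\big]\,ds\,dz .
\end{equation}
The constants $d_i,a_{ij},\mu,\rho$ are positive. We assume throughout that
\begin{enumerate}
\item[\textbf{(G):}] $G\in C^2([0,\infty))$, $G(0)=0$, $G'>0$, and $G(s)/s$ decreases strictly to a limit below $a_{11}a_{22}/a_{12}$;
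\item[\textbf{(J):}] each of $J_1,J_2,K$ is continuous, bounded, even, nonnegative, positive at $0$, and has integral $1$;
\item[\textbf{(I):}] $\Omega_0$ is the closure of a nonempty bounded open set $D$, each point of $\Omega_0$ is the vertex of an open truncated circular cone in $D$, and $u_0,v_0\in C(\R^N)$ are positive in $D$ and zero elsewhere.
\end{enumerate}
The kernels need not be radial, and $\Omega_0$ need not be convex or connected. We write $\cF[U]=(\cF_1[U],\cF_2[U])$ for the right-hand sides of the first two equations in \eqref{P}.

The functions $u$ and $v$ are the densities of the infectious agent and of the infective humans. An individual who jumps by $z$ from $x-sz$, $0<s<1$, passes over $x$. Thus \eqref{H} is a weighted rate of outward crossings of the boundary at $x$. This way of localizing a nonlocal flux goes back to Irving and Kirkwood \cite{IK}. A segment leaves a convex set at most once. So if $U$ is supported in a convex set $\Omega$, the substitution $(x,s)\mapsto x-sz$, whose Jacobian is $z\cdot\nu$, gives
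\begin{equation}\label{total}
\int_{\partial\Omega}H[U](x,\nu)\,dS=\mu\int_\Omega\int_{\R^N\setminus\Omega}\big[J_1(x-y)u(x)+\rho J_2(x-y)v(x)\big]\,dy\,dx .
\end{equation}
For radial data the boundary condition is therefore of the form used in \cite{CQW,DNrad}. For $N=1$ and $\Omega(t)=[g(t),h(t)]$ it is the condition introduced in \cite{CDLL,CQW}, and \eqref{P} is exactly the system of Wang and Du \cite{WD1,WD2}.

The underlying ODE, due to Capasso and Paveri-Fontana \cite{CP}, is
\[
U'=F(U):=(-a_{11}u+a_{12}v,\ -a_{22}v+G(u)).
\]
We always assume $R_0:=a_{12}G'(0)/(a_{11}a_{22})>1$, since otherwise the disease dies out. The ODE then has a unique positive equilibrium $U^*=(u^*,v^*)$, which attracts all positive solutions.

For $N=1$, well-posedness and a spreading-vanishing dichotomy were proved in \cite{WD1}. The speed of spreading is governed by the semi-wave problem
\begin{equation}\label{SW}
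\cF[\varphi]+c\varphi'=0\ \text{ in }(-\infty,0),\quad \varphi(-\infty)=U^*,\quad \varphi=0\ \text{ on }[0,\infty),\quad c=H[\varphi](0,1).
\end{equation}

\smallskip
\noindent{\bf Theorem A} \cite{WD2}. {\it Let $N=1$. Problem \eqref{SW} has a solution with $c>0$ and nonincreasing $\varphi_1,\varphi_2\in C^1((-\infty,0])$ if and only if $\int_0^\infty s(J_1+J_2)(s)\,ds<\infty$. This solution is unique, and $\varphi_i'<0$ on $(-\infty,0]$.}
\smallskip

By \cite{WD2}, for a spreading solution $h(t)/t$ tends to this $c$ if it exists, and to $\infty$ if it does not. Du, Ni and Wang found the order of the acceleration. In their result, $\approx$ means that the ratio lies between two positive constants.

\smallskip
\noindent{\bf Theorem B} \cite{DNW}. {\it Let $N=1$. Suppose that one of $J_1,J_2$ is $\approx|x|^{-\alpha}$ at infinity, with $\alpha\in(1,2]$, and that the other is at most a constant multiple of it. For a spreading solution, $-g(t),h(t)\approx t^{1/(\alpha-1)}$ if $\alpha<2$, and $-g(t),h(t)\approx t\ln t$ if $\alpha=2$.}
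\smallskip

They conjectured that these ratios converge. See \cite{LW} for a related model. For the scalar Fisher-KPP equation on the line, Du and Ni found the order of acceleration in \cite{DNrate} and the exact constant in \cite{DNexact}, and Chen, Du and Ni \cite{CDN} recently treated fractional diffusion. In $\R^N$, the speed and the order of acceleration of radial solutions of the scalar equation were obtained in \cite{DNrad}.

In all these works the region is an interval or a ball. An actual epidemic occupies an irregular planar region, and long-range dispersal favours some directions over others. One wants to know its shape as well as its size. For local diffusion a spreading free boundary becomes asymptotically spherical \cite{DMW}. For thin-tailed nonlocal diffusion without a free boundary the limit is a Wulff shape \cite{W82,GLL}. We know of no published counterpart for nonlocal free boundaries, and our aim is to supply one, above all in the accelerated case.

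Parts of $\Omega(t)$ may merge, so we read the boundary condition as a Huygens principle, as is customary in control theory (see \cite{Aubin}). The function $p\mapsto H[U](x,p)$ is nonnegative and sublinear. It is therefore the support function of the compact convex set
\[
Z[U](x):=\{b\in\R^N:\ b\cdot p\le H[U](x,p)\ \text{for all }p\},
\]
which contains $0$. A {\bf $U$-path} is a Lipschitz curve with $\gamma'(t)\in Z[U(\cdot,t)](\gamma(t))$ for a.e.\ $t$. A {\bf solution} of \eqref{P} consists of nondecreasing compact sets $\Omega(t)$ and a Borel function $U\ge0$, bounded for bounded $t$, such that for all $x\in\R^N$ and $t\ge0$,
\begin{align}
U(x,t)&=U_0(x)+\int_0^t\one_{\Omega(s)}(x)\,\cF[U(\cdot,s)](x)\,ds,\label{S1}\\
\Omega(t)&=\{\gamma(t):\ \gamma\text{ is a $U$-path on $[0,t]$ with }\gamma(0)\in\Omega_0\}.\label{S2}
\end{align}

\begin{theorem}\label{th1}
{\rm(a)} Problem \eqref{P} has a unique solution, defined for all $t\ge0$. The function $U$ is continuous, and $\Omega(s)\subset\inte\Omega(t)$ for $s<t$. Wherever $\partial\Omega(t)$ is a $C^1$ moving hypersurface, $V_\nu=H[U](x,\nu)$ holds classically.

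{\rm(b)} As $t\to\infty$, either $U\to0$ locally uniformly in $\R^N$, or {\bf spreading} happens, meaning that $\Omega(t)$ eventually contains every ball and $U\to U^*$ locally uniformly. There is $l_*>0$, independent of the initial data, such that spreading happens if and only if some $\Omega(t)$ contains a ball of radius $l_*$.
\end{theorem}

Let $\Sp$ be the unit sphere, $\hat z=z/|z|$, and
\[
\cJ:=\mu(u^*J_1+\rho v^*J_2),\qquad \tau(s):=\int_{|z|>s}\cJ(z)\,dz,\qquad \Phi(R):=\int_0^R\tau(s)\,ds .
\]
Note that $\Phi(\infty)=\int|z|\cJ$. For $\beta\in(0,1]$ we use the standard condition of multivariate regular variation:
\begin{enumerate}
\item[$(\mathbf R_\beta)$:] $\Phi(\infty)=\infty$, and there is a probability measure $\sigma$ on $\Sp$, not concentrated on a hyperplane through $0$, such that for all $\lambda>0$ and $f\in C(\Sp)$,
\[
\lim_{s\to\infty}\frac1{\tau(s)}\int_{|z|>\lambda s}f(\hat z)\cJ(z)\,dz=\lambda^{-\beta}\int_\Sp f\,d\sigma .
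\]
\end{enumerate}
It holds, for instance, if $\cJ(z)=[\Theta(\hat z)+o(1)]|z|^{-N-\beta}$ with $0\le\Theta\in C(\Sp)$, $\Theta\not\equiv0$. In general it requires no pointwise lower bound on the tails, and $\sigma$ may be singular. Define $r(t)$ by
\begin{equation}\label{r}
r'=\Phi(r),\qquad r(0)=1 .
\end{equation}
A {\bf body} is a compact convex set with $0$ in its interior. A boundary point is {\bf regular} if it has only one outer unit normal. For a point $x$ of a body $A$ and $\omega\in\Sp$, let
\[
\ell_A(x,\omega):=\max\{s\ge0:\ x-s\omega\in A\}.
\]
Our main result is the following.

\begin{theorem}\label{th2}
Suppose that $(\mathbf R_\beta)$ holds. There is a body $W=-W$, determined by $\beta$ and $\sigma$ alone, such that whenever spreading happens, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{shape}
(1-\varepsilon)\,r(t)W\subset\Omega(t)\subset(1+\varepsilon)\,r(t)W\quad\text{for all large }t,
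\end{equation}
and $U(\cdot,t)\to U^*$ uniformly on $(1-\varepsilon)r(t)W$.
\begin{itemize}
\item[(a)] If $\beta<1$, then $W$ is the unique body such that
\begin{equation}\label{Weq}
x\cdot\nu=\int_\Sp(\omega\cdot\nu)_+\,\ell_W(x,\omega)^{1-\beta}\,d\sigma(\omega)
\end{equation}
at every regular point $x\in\partial W$, where $\nu$ is the normal at $x$.
\item[(b)] If $\beta=1$, then $W$ is the zonoid with support function $p\mapsto\int_\Sp(\omega\cdot p)_+\,d\sigma(\omega)$.
\end{itemize}
\end{theorem}

On the linear scale no regular variation is needed. For $e\in\Sp$ let $J^e(s):=\int_{e^\perp}J(se+y)\,dy$ be the marginal of a kernel $J$. Suppose that $J_1^e,J_2^e,K^e$ satisfy {\bf(J)} on $\R$. This is automatic if the kernels are $O(|z|^{-N})$. Let $c_0(e)$ be the speed given by Theorem A for these marginals, with $c_0(e):=\infty$ if $\int|z\cdot e|\cJ=\infty$, and set
\[
W_0:=\{x\in\R^N:\ x\cdot e\le c_0(e)\ \text{for all }e\in\Sp\}.
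\]

\begin{theorem}\label{th3}
Suppose that all the marginals satisfy {\bf(J)} and that spreading happens. Then $0\in\inte W_0$, and
\[
\limsup_{t\to\infty}\frac1t\max_{x\in\Omega(t)}x\cdot e\le c_0(e)\quad\text{for all }e\in\Sp .
\]
For every compact $E\subset\inte W_0$ we have $tE\subset\Omega(t)$ for large $t$, and $U(\cdot,t)\to U^*$ uniformly on $tE$. The set $W_0$ is bounded if and only if $\int|z|\cJ<\infty$, and in that case \eqref{shape} holds with $tW_0$ in place of $r(t)W$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item[(i)] If $s^\beta\tau(s)\to\lambda\in(0,\infty)$, then $r(t)\sim\big(\frac{\beta\lambda}{1-\beta}t\big)^{1/\beta}$ for $\beta<1$, and $r(t)\sim\lambda t\ln t$ for $\beta=1$. Neither $r$ nor $W$ depends on $K$, $d_1$, $d_2$ or the initial data.

\item[(ii)] The limit $W$ is convex even when $\Omega_0$ and the level sets of the kernels are not. The reason is that the flux generated by a convex region filled with the constant state $U^*$ is a concave function of the position in that region.

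\item[(iii)] Two examples can be checked directly. If $\sigma$ is uniform, then $W$ is the ball of radius $\big(2^{1-\beta}\int(\omega_1)_+^{2-\beta}d\sigma\big)^{1/\beta}$. If $\sigma$ gives mass $p_k/2$ to each of the coordinate directions $\pm e_k$, then $W$ is the box with sides $p_k^{1/\beta}$. So the limit may have corners.

\item[(iv)] If $N=1$, then $W=[-\frac12,\frac12]$ and $\alpha=1+\beta$. Thus the limits conjectured in \cite{DNW} exist when $|x|^\alpha J_i(x)\to\lambda_i$ with $\lambda_1+\lambda_2>0$. With $\lambda_0=\mu(u^*\lambda_1+\rho v^*\lambda_2)$, they equal $\big(\frac{2^{2-\alpha}}{2-\alpha}\lambda_0\big)^{1/(\alpha-1)}$ for $\alpha<2$ and $\lambda_0$ for $\alpha=2$. They have the same form as in the scalar case \cite{DNexact} and, contrary to the expectation in \cite{DNW}, do not involve $K$.

\item[(v)] We do not prove regularity of the free boundary, nor that $\Omega(t)$ stays bounded when spreading fails and $N\ge2$. Theorem A is used only for Theorem \ref{th3}, and Theorem B is not used.
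\end{itemize}

Below, $B_R(x)$ is a closed ball and $B_R=B_R(0)$. Inequalities between pairs are componentwise, and $P\ll P'$ means that both are strict. For a body $A$, $\Nor(A)$ is the compact set of pairs $(x,\nu)$ with $x\in\partial A$ and $\nu$ an outer unit normal at $x$. On this set $x\cdot\nu$ has a positive lower bound. We call $A$ {\bf smooth} if all its boundary points are regular. Its gauge $q(x)=\min\{s\ge0:x\in sA\}$ is then $C^1$ away from $0$, with $\nabla q(x)=\nu/(x\cdot\nu)$ on $\partial A$. The body $A+B_\epsilon$ is always smooth.

\section{Well-posedness and the spreading criterion}

In this section we prove Theorem \ref{th1} and collect the tools for the later sections. Put $\Lambda:=\max\{d_1+a_{11},d_2+a_{22}\}$. By {\bf(G)}, for $U\ge0$,
\begin{equation}\label{sub}
\cF[U]\ge-\Lambda U,\qquad \cF[kU]\ge k\cF[U]\ \ (0\le k\le1),\qquad \cF[kU]\le k\cF[U]\ \ (k\ge1).
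\end{equation}

\subsection{Paths and comparison}
Call $U$ {\bf admissible} if on each bounded time interval it is nonnegative, bounded, Borel, zero outside a bounded set, and Lipschitz in $t$ uniformly in $x$. The density $U$ of any solution is admissible. If $U(\cdot,t)\le MU^*$ vanishes outside a set of diameter $R$, then
\begin{equation}\label{Hbound}
H[U(\cdot,t)](x,p)\le M|p|\int\min\{|z|,R\}\cJ(z)\,dz=M\Phi(R)|p| .
\end{equation}
The substitution $y=sz$ expresses $H[U](\cdot,p)$ through convolutions of $u$ and $v$ with the kernels $(y\cdot p)_+\int_0^1J_i(y/s)s^{-N-1}ds$. These are locally integrable by \eqref{Hbound}. Hence for admissible $U$ the function $H$ is continuous in $x$, and it is locally Lipschitz in $t$ and $p$, uniformly in $x$. So $Z(x,t):=Z[U(\cdot,t)](x)$ is continuous in the Hausdorff metric, and bounded for bounded $t$.

\begin{lemma}\label{paths}
Let $U$ be admissible. The following hold, with $o(h)$ uniform for $(x,t)$ in compact sets and $b\in Z(x,t)$.
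\begin{itemize}
\item[(i)] For every $b\in Z(x,t)$ there is a path on $[t,t+h]$ from $x-hb+o(h)$ to $x$, and one from $x$ to $x+hb+o(h)$.
\item[(ii)] Every path on $[t,t+h]$ ending at $x$ starts at $x-hb+o(h)$ for some $b\in Z(x,t)$.
\item[(iii)] The sets reached by paths from a compact set are compact, nondecreasing in time, and locally Lipschitz in time in the Hausdorff metric.
\end{itemize}
\end{lemma}

\begin{proof}
The point of $Z(y,s)$ nearest to $b$ is a continuous function of $(y,s)$, and equals $b+o(1)$ within distance $O(h)$ of $(x,t)$. Peano's theorem for this vector field gives (i). The mean velocity of a path as in (ii) lies within $o(1)$ of the convex set $Z(x,t)$, which gives (ii).

A Lipschitz curve is a path exactly when $p\cdot(\gamma(t_2)-\gamma(t_1))\le\int_{t_1}^{t_2}H[U(\cdot,s)](\gamma(s),p)\,ds$ for all $p$ and $t_1<t_2$. Hence uniform limits of paths are paths. Now (iii) follows from the Arzel\`a--Ascoli theorem, \eqref{Hbound} and $0\in Z$.
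\end{proof}

\begin{lemma}\label{radii}
Let $(U,\Omega)$ be a solution, $A$ a body with gauge $q$, and $c>0$.
\begin{itemize}
\item[(a)] Suppose that $A$ is smooth, $R>0$, $RA\subset\Omega(t)$, and $H[U(\cdot,t)](Rx,\nu)>c\,x\cdot\nu$ on $\Nor(A)$. Then $(R+ch)A\subset\Omega(t+h)$ for all small $h>0$.
\item[(b)] Let $R^+(t):=\max_{\Omega(t)}q$. If $H[U(\cdot,t)](R^+(t)x,\nu)\le c\,x\cdot\nu$ on $\Nor(A)$, then $R^+(t+h)\le R^+(t)+ch+o(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By continuity there is $c'>c$ such that, for small $h$, each $y$ with $R\le q(y)\le R+ch$ admits $b\in Z(y,t)$ with $b\cdot\nabla q(y)\ge c'$. Lemma \ref{paths}(i) gives a path ending at $y$ at time $t+h$. At its starting point, $q\le R+ch-c'h+o(h)\le R$. So it starts in $\Omega(t)$.

(b) Choose $y=R^+(t+h)x\in\Omega(t+h)$ with $(x,\nu)\in\Nor(A)$. By Lemma \ref{paths}(ii), $y-hb+o(h)\in R^+(t)A$ for some $b\in Z(y,t)$. Since $R^+$ is locally Lipschitz, $b\cdot\nu\le c\,x\cdot\nu+o(1)$. Taking the scalar product with $\nu$ gives the claim.
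\end{proof}

In the next lemma only the values of $G$ on a bounded interval matter, so we may regard $G$ as increasing and Lipschitz on $\R$.

\begin{lemma}\label{comp}
Let $\ul U,\ol U$ be bounded Borel functions on $\R^N\times[t_0,t_1]$, Lipschitz in $t$ uniformly in $x$, with $\ul U\le\ol U$ at $t_0$. Suppose that for every $x$ and $i$,
\[
\partial_t\ul U_i\le\cF_i[\ul U]\ \text{ and }\ \partial_t\ol U_i\ge\cF_i[\ol U]\quad\text{for a.e.\ $t$ such that }\ul U_i(x,t)>\ol U_i(x,t).
\]
Then $\ul U\le\ol U$.
\end{lemma}

\begin{proof}
Let $y(t)=\max_i\sup_x(\ul U_i-\ol U_i)_+$. The system is cooperative, so $\partial_t(\ul U_i-\ol U_i)_+\le Cy(t)$ for a.e.\ $t$. Hence $y(t)\le C\int_{t_0}^ty$, and $y=0$.
\end{proof}

Fix $M\ge1$ with $U_0\le MU^*$. For any prescribed nondecreasing compact sets $\Omega(t)\supset\Omega_0$, Picard iteration in the space of bounded Borel functions solves \eqref{S1} uniquely. By Lemma \ref{comp}, this $U$ increases with the family $\Omega(\cdot)$. Comparison with constants and with the ODE gives
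\begin{equation}\label{upperU}
0\le U\le MU^*,\qquad \limsup_{t\to\infty}\ \sup_xU(x,t)\le U^* .
\end{equation}
Also $U(x,t+h)\ge e^{-\Lambda h}U(x,t)$ everywhere. With $c_M=G(Mu^*)/(Mu^*)$, Duhamel's formula then gives, for $x\in\Omega(t)$ and $h>0$,
\begin{equation}\label{duh}
\begin{aligned}
u(x,t+h)&\ge e^{-\Lambda h}\big[u+h(d_1J_1*u+a_{12}K*v)\big](x,t),\\
v(x,t+h)&\ge e^{-\Lambda h}\big[v+h(d_2J_2*v+c_Mu)\big](x,t).
\end{aligned}
\end{equation}

The field $Z$ need not be Lipschitz in $x$. In the following comparison principle, translation invariance takes the place of a Lipschitz bound.

\begin{lemma}\label{strict}
Let $(U,\Omega)$ be a solution, $t_0\ge0$ and $\delta>0$. Let $\ul U$ be admissible, and let $\ul\Omega(t)$ be the sets reached by $\ul U$-paths from a compact set $\ul\Omega(0)$. Suppose that $\ul U(\cdot,t)=0$ outside $\ul\Omega(t)$, and that $\ul U_t\le\cF[\ul U]$ for each $x$ and a.e.\ $t$ with $x\in\ul\Omega(t)$. If
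\[
\ul\Omega(0)+B_\delta\subset\Omega(t_0)\quad\text{and}\quad\ul U(\cdot-y,0)\le U(\cdot,t_0)\ \text{ for all }y\in B_\delta,
\]
then $\ul\Omega(t)\subset\inte\Omega(t_0+t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We shift time in $(U,\Omega)$ so that $t_0=0$. Fix $T>0$ and put $\delta(t)=\delta-\epsilon t$ with $\epsilon=\delta/(2T)$. By Lemma \ref{paths}(iii) there is a largest $t^*\le T$ such that $\ul\Omega(t)+B_{\delta(t)}\subset\Omega(t)$ on $[0,t^*]$. Suppose $t^*<T$. For $|y|\le\delta(t^*)$, Lemma \ref{comp} gives $\ul U(\cdot-y,t^*)\le U(\cdot,t^*)$. Hence the velocity sets $\ul Z$ of $\ul U$ satisfy
\[
\ul Z(x,t^*)\subset Z(x+y,t^*)\quad\text{for all }x .
\]
Let $x\in\ul\Omega(t^*+h)$ and $|y|\le\delta(t^*)-\epsilon h$. By Lemma \ref{paths}(ii) there are $x'\in\ul\Omega(t^*)$ and $b\in\ul Z(x,t^*)$ with $x'=x-hb+o(h)$. By Lemma \ref{paths}(i) there is a $U$-path on $[t^*,t^*+h]$ which ends at $x+y$ and starts at
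\[
x+y-hb+o(h)=x'+y+o(h).
\]
For small $h$, uniformly in $x$ and $y$, this point lies in $\ul\Omega(t^*)+B_{\delta(t^*)}\subset\Omega(t^*)$. So $x+y\in\Omega(t^*+h)$, which contradicts the choice of $t^*$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}(a)}\

{\bf Step 1}. Existence.

Let $\bar R'=M\Phi(2\bar R)$ with $\Omega_0\subset B_{\bar R(0)}$. The function $\bar R$ is global because $\Phi(R)\le CR$. Put $\Omega^0(t)=B_{\bar R(t)}$. Given $\Omega^n$, let $U^n$ solve \eqref{S1} with these sets, and let $\Omega^{n+1}$ be the right-hand side of \eqref{S2} for $U^n$. By \eqref{Hbound}, $\Omega^1\subset\Omega^0$. By induction both sequences are nonincreasing.

Let $\Omega(t)=\bigcap_n\Omega^n(t)$ and $U=\lim U^n$. Dominated convergence gives \eqref{S1} and $Z[U]=\bigcap_nZ[U^n]$. Every $U$-path from $\Omega_0$ is a $U^n$-path for all $n$, and so it lies in $\Omega(t)$ at time $t$. Conversely, a point of $\Omega(t)$ is the endpoint of a $U^n$-path from $\Omega_0$ for every $n$. A subsequence of these paths converges uniformly. The limit is a $U^n$-path for every $n$, hence a $U$-path. This proves \eqref{S2}.

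{\bf Step 2}. For any solution and any $t_0>0$ there is $\delta>0$ such that
\begin{equation}\label{init}
\Omega_0+B_\delta\subset\Omega(t_0/2),\qquad e^{-\Lambda t_0}U_0(\cdot-y)\le U(\cdot,t_0)\ \text{ for }y\in B_\delta .
\end{equation}

Let $x_0\in\Omega_0$. By {\bf(I)} there is an open convex cone $\mathcal C$ such that $x_0-z\in D$ for all small $z\in\mathcal C$. The vector
\[
b=\mu\int_{\mathcal C}zJ_1(z)\int_0^1u_0(x_0-sz)\,ds\,dz
\]
belongs to $\mathcal C\cap Z(x_0,0)$. By Lemma \ref{paths}(i) and the continuity of $Z$, each point of $B_{h^2}(x_0)$ is reached at time $h$ from a point $x_0-hb+o(h)$, which lies in $D$ for small $h$. So $\Omega_0\subset\inte\Omega(t_0/2)$. On $\Omega(t_0/2)$, \eqref{duh} gives
\[
u(\cdot,t_0)\ge e^{-\Lambda t_0}\big[u_0+\tfrac{t_0}2d_1J_1*u_0\big],\qquad v(\cdot,t_0)\ge e^{-\Lambda t_0}\big[v_0+\tfrac{t_0}2d_2J_2*v_0\big].
\]
The two convolutions have a positive lower bound near $\Omega_0$, and $U_0$ is uniformly continuous. This proves \eqref{init}.

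{\bf Step 3}. Uniqueness.

Let $(U,\Omega)$ and $(\tilde U,\tilde\Omega)$ be solutions. We shrink the second one and slow it down by the same factor. Let
\[
k'=-\Lambda k(1-k),\qquad k(0)=e^{-\Lambda t_0},\qquad s(t)=\int_0^tk,
\]
and put $\ul U(x,t)=k(t)\tilde U(x,s(t))$. Since $Z[k\tilde U]=kZ[\tilde U]$, the $\ul U$-paths are the curves $\gamma(s(t))$ with $\gamma$ a $\tilde U$-path. From $\Omega_0$ they reach the sets $\tilde\Omega(s(t))$. On these sets, by \eqref{sub},
\[
\ul U_t=k'\tilde U+k^2\cF[\tilde U]=k\cF[\tilde U]-k(1-k)\big(\cF[\tilde U]+\Lambda\tilde U\big)\le\cF[\ul U].
\]
Lemma \ref{strict} and \eqref{init} give $\tilde\Omega(s(t))\subset\inte\Omega(t+t_0)$. As $t_0\to0$ we have $s(t)\to t$. Therefore
\begin{equation}\label{nest}
\tilde\Omega(t_1)\subset\inte\Omega(t_2)\quad\text{whenever }t_1<t_2 .
\end{equation}
Letting $t_2\downarrow t_1$ and exchanging the two solutions, we get $\tilde\Omega=\Omega$, and then $\tilde U=U$.

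{\bf Step 4}. The remaining assertions.

By \eqref{nest}, the arrival time $T(x)=\min\{t:x\in\Omega(t)\}$ is continuous on the open set $\bigcup_t\Omega(t)$. From time $T(x)$ on, $U(x,\cdot)$ solves an ODE with initial value $U_0(x)$ and with the continuous forcing terms $J_1*u$, $J_2*v$, $K*v$. Hence $U$ is continuous.

Finally, suppose that near a boundary point $(x,t)$, $t>0$, the region is $\{\psi\le0\}$ with $\psi\in C^1$ and $\nabla_x\psi\ne0$. Paths issuing from $(x,t)$ stay in the region, so $\psi_t+H[U](x,\nabla_x\psi)\le0$ by Lemma \ref{paths}(i). Some path arrives at $(x,t)$ from within the region, so Lemma \ref{paths}(ii) gives the opposite inequality. Thus $V_\nu=H[U](x,\nu)$. \qed

\subsection{Growth in large balls}
Fix $a>0$ such that the three kernels are positive on $B_a$. If a ball $B$ lies in $\Omega(t)$, then
\begin{equation}\label{harn}
\min\{u,v\}(x,t+1)\ge c_B\int_{B+B_{a/2}}(u+v)(y,t)\,dy\quad\text{for }x\in B,
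\end{equation}
where $c_B>0$ is independent of $t$ and of the centre of $B$. To see this, choose $n$ such that the $n$-th iterate of the kernel $J_1(x-y)$ on $B\times B$ has a positive lower bound, and apply \eqref{duh} $n+2$ times with $h=1/(n+2)$. The first application bounds $\int_Bu$ from below. The next $n$ bound $u$ pointwise, and the last bounds $v$.

\begin{lemma}\label{vector}
For $\eta\in(0,1)$ there are $\kappa,\epsilon_0>0$ and $P=(P_1,P_2)$, with $(1-\eta/2)U^*\le P\ll U^*$, that have the following property. If $f:\R^N\to[0,1]$ is continuous and $J*f\ge(1-\epsilon_0)f$ for $J\in\{J_1,J_2,K\}$, then
\[
\cF_i[fP]\ge\kappa P_i\,(f+J_i*f),\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
Choose $1-\eta/2<k_1<k_2<1$ with $G(k_1u^*)>k_2G(u^*)$, and let $P=(k_1u^*,k_2v^*)$. Then $F(P)\gg0$. So there is $\kappa\in(0,\min d_i)$ with $F(sP)\ge sF(P)\ge3\kappa sP$ for $s\in[0,1]$. Moreover
\[
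d_i(J_i*f-f)\ge\kappa J_i*f-(\kappa+d_i\epsilon_0)f,\qquad K*f-f\ge-\epsilon_0f .
\]
The claim follows for small $\epsilon_0$.
\end{proof}

\begin{lemma}\label{growth}
For $\eta\in(0,1)$ there are $L=L(\eta)$ and $C=C(\eta,M)$ with the following property. If $B_L(x_0)\subset\Omega(t_0)$ and $\int_{B_L(x_0)}(u+v)(\cdot,t_0)\ge\epsilon$ for some $\epsilon\in(0,\frac12]$, then
\[
U\ge(1-\eta)U^*\quad\text{on }B_1(x_0)\times[t_0+C\ln(1/\epsilon),\infty).
\]
\end{lemma}

\begin{proof}
We use an $N$-dimensional version of the principal sub-eigenfunctions of \cite{DNW}. Let $\phi(x)=(1-|x|^2/L^2)_+$ and $J\in\{J_1,J_2,K\}$. Choose $R$ with $\int_{B_R}J\ge1-\epsilon_0/2$. Since $J$ is even, for $x\in B_L$,
\[
J*\phi(x)\ge\int_{B_R}J(z)\Big(1-\frac{|x-z|^2}{L^2}\Big)dz\ge\Big(1-\frac{\epsilon_0}2\Big)\phi(x)-\frac{R^2}{L^2}.
\]
Also $J*\phi\ge c/L$ on $B_L$, because $J>0$ on $B_a$. The last term above is thus at most $(R^2/cL)J*\phi$. For large $L$ we obtain $J*\phi\ge(1-\epsilon_0)\phi$ in $\R^N$, and $\phi\ge1-\eta/2$ on $B_1$.

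By Lemma \ref{vector}, $\ul U=\min\{1,c_1\epsilon e^{\kappa(t-t_0-1)}\}\phi(x-x_0)P$ satisfies $\ul U_t\le\cF[\ul U]$. By \eqref{harn}, $\ul U\le U$ at time $t_0+1$ for a suitable $c_1>0$. Lemma \ref{comp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}{\rm(b)}]
Suppose first that $\int_0^\infty\!\int_B(u+v)<\infty$ for every ball $B$. Since $U_t$ is bounded, $U(\cdot,t)\to0$ in $L^1_{\rm loc}$. The convolutions in \eqref{P} then tend to $0$ locally uniformly. By the equations, so does $u$, and then so does $v$.

Otherwise there is a ball $B$ of radius $a/4$ such that $I(t)=\int_B(u+v)(\cdot,t)$ is not integrable. This ball meets some $\Omega(t_0)$, at a point which we take as the origin. For $t>t_0$ let $R(t)>0$ be the largest radius with $B_{R(t)}\subset\Omega(t)$. Suppose $R(t)\uparrow R_\infty<\infty$, and choose $t_1$ with $R_1:=R(t_1)>R_\infty-a/2$. By \eqref{harn}, $u(\cdot,t+1)\ge cI(t)$ on $B_{R_1}$ for $t\ge t_1$. Since $J_1>0$ on $B_a$,
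\[
H[U(\cdot,t+1)](R\nu,\nu)\ge c'I(t)\quad\text{for }R\in[R_1,R_\infty],\ \nu\in\Sp .
\]
By Lemma \ref{radii}(a), the nondecreasing function $R$ satisfies $R'(t+1)\ge c'I(t)$ a.e. This contradicts $R_\infty<\infty$. So $R(t)\to\infty$, and spreading follows from \eqref{harn}, Lemma \ref{growth} and \eqref{upperU}.

Let $l_*=L(1/2)$, and suppose $B_{l_*}(x_0)\subset\Omega(t_0)$. A curve in $\inte\Omega(t_0+1)$ joins $\Omega_0$ to $x_0$. Applying \eqref{harn} along a chain of small balls, we find that $U$ is positive near $x_0$ at some later time. Lemma \ref{growth} then rules out $U\to0$, so spreading happens. The converse is trivial.
\end{proof}

\section{Self-similar convex bodies}

In this section we construct $W$. The measure $\sigma$ is even and is not concentrated on a hyperplane, so
\begin{equation}\label{nondeg}
2\theta_0:=\min_{\nu\in\Sp}\int_\Sp(\omega\cdot\nu)_+\,d\sigma>0 .
\end{equation}
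For a body $A$ and $x\in A$ define, with the convention $0^0=1$,
\[
\cH_A(x,p):=\int_\Sp(\omega\cdot p)_+\,\ell_A(x,\omega)^{1-\beta}\,d\sigma(\omega).
\]
The following properties come directly from those of $\ell_A$.
\begin{itemize}
\item[(H1)] $\cH_A$ increases with $A$, is sublinear in $p$, and $\cH_{\lambda A}(\lambda x,p)=\lambda^{1-\beta}\cH_A(x,p)$.
\item[(H2)] $\cH_A(\cdot,p)$ is concave on $A$, because $\ell_A(\cdot,\omega)$ is concave and $0\le1-\beta<1$.
\item[(H3)] $\cH_A(x,p)$ is upper semicontinuous in $(A,x,p)$, by Fatou's lemma.
\end{itemize}
We also need the implication
\begin{equation}\label{parallel}
\cH_A\ge x\cdot\nu\ \text{ on }\Nor(A)\quad\Longrightarrow\quad\cH_{A+B_\epsilon}\ge(1-C_A\epsilon)\,x\cdot\nu\ \text{ on }\Nor(A+B_\epsilon).
\end{equation}
It holds because each element of $\Nor(A+B_\epsilon)$ has the form $(x+\epsilon\nu,\nu)$ with $(x,\nu)\in\Nor(A)$, and $\ell_{A+B_\epsilon}(x+\epsilon\nu,\omega)\ge\ell_A(x,\omega)$.

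\begin{proposition}\label{body}
There are bodies $W_n$, converging in the Hausdorff metric to a body $W=-W$, such that
\begin{equation}\label{subsuper}
\cH_{W_n}(x,\nu)\le x\cdot\nu\ \text{ on }\Nor(W_n),\qquad\cH_W(x,\nu)\ge x\cdot\nu\ \text{ on }\Nor(W).
\end{equation}
The body $W$ has the description given in Theorem \ref{th2}{\rm(a)} or {\rm(b)}.
\end{proposition}

\begin{proof}
If $\beta=1$, then $\cH_A(x,\cdot)$ is the support function of the zonoid in Theorem \ref{th2}(b), and we take $W_n=W$ to be this zonoid. Let $\beta<1$.

{\bf Step 1}. Construction.

For $h\in(0,1)$ define
\[
T_hA:=\{(1-h)x+hb:\ x\in A,\ b\cdot p\le\cH_A(x,p)\text{ for all }p\}.
\]
By (H2) and (H3), the pairs $(x,b)$ in this formula form a compact convex set. So $T_hA$ is compact and convex. It increases with $A$ by (H1).

If $A=B_R$, then $|b|\le(2R)^{1-\beta}$. So $T_hB_{R_2}\subset B_{R_2}$ for a large $R_2$. On the other hand,
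\[
\cH_{B_R}(R\nu,\nu)=(2R)^{1-\beta}\int(\omega\cdot\nu)_+^{2-\beta}d\sigma\ge R
\]
for small $R$, by \eqref{nondeg}. Comparing support functions, we get $T_hB_{R_1}\supset B_{R_1}$ for a small $R_1$. Both radii are independent of $h$. The iterates $T_h^jB_{R_2}$ therefore decrease to a body $A_h\supset B_{R_1}$. Monotonicity gives $T_hA_h\subset A_h$, and (H3) gives the reverse inclusion.

By the Blaschke selection theorem, $W_n:=A_{h_n}$ converges to a body $W$ along some sequence $h_n\to0$.

{\bf Step 2}. Proof of \eqref{subsuper} and \eqref{Weq}.

Let $(x,\nu)\in\Nor(W_n)$. Choose $b$ as in the definition of $T_{h_n}W_n$ with $b\cdot\nu=\cH_{W_n}(x,\nu)$. Since $(1-h_n)x+h_nb\in W_n$, we have $b\cdot\nu\le x\cdot\nu$. This is the first inequality.

Let $(x,\nu)\in\Nor(W)$. Projecting $x+\nu$ onto $W_n$, we obtain $(x_n,\nu_n)\in\Nor(W_n)$ converging to $(x,\nu)$. Write $x_n=(1-h_n)y_n+h_nb_n$ as an element of $T_{h_n}W_n$. Then $y_n\to x$. Since $y_n\cdot\nu_n\le x_n\cdot\nu_n$,
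\[
\cH_{W_n}(y_n,\nu_n)\ge b_n\cdot\nu_n\ge x_n\cdot\nu_n .
\]
The second inequality follows from (H3).

If $x$ is regular and $\omega\cdot\nu>0$, then $x-s\omega\in\inte W$ for $0<s<\ell_W(x,\omega)$. Hence $\liminf\ell_{W_n}(x_n,\omega)\ge\ell_W(x,\omega)$. By Fatou's lemma, $\cH_W(x,\nu)\le\liminf\cH_{W_n}(x_n,\nu_n)\le x\cdot\nu$. So \eqref{Weq} holds.

{\bf Step 3}. Uniqueness.

Let $A$ and $A'$ be bodies satisfying \eqref{Weq} at their regular points. We first show that $\cH_A\ge x\cdot\nu$ on all of $\Nor(A)$. Fix $x\in\partial A$. By (H3) the inequality holds when $\nu$ is a limit of normals at regular points tending to $x$. These limits generate the normal cone at $x$, by \cite[Theorem 25.6]{Rock} applied to the gauge. On that cone $\cH_A(x,\cdot)$ is linear, because $\ell_A(x,\omega)>0$ forces $\omega\cdot\nu\ge0$ for every normal $\nu$ at $x$. So the inequality holds for all normals.

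Let $\lambda$ be the largest number with $\lambda(A+B_\epsilon)\subset A'$, and let $\lambda x$ be a common boundary point of these two bodies. It is regular for $A'$, since $A+B_\epsilon$ is smooth. By (H1) and \eqref{parallel},
\[
\lambda\,x\cdot\nu=\cH_{A'}(\lambda x,\nu)\ge\lambda^{1-\beta}(1-C_A\epsilon)\,x\cdot\nu .
\]
Thus $\lambda^\beta\ge1-C_A\epsilon$. Letting $\epsilon\to0$ gives $A\subset A'$, and by symmetry $A=A'$. Since $\sigma$ is even, uniqueness implies $W=-W$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Assume $(\mathbf R_\beta)$ and that spreading happens. Theorem \ref{th2} follows from Proposition \ref{body} and Lemmas \ref{lower} and \ref{upper} below.

By Karamata's theory \cite[Section 1.5]{BGT}, $\Phi$ is regularly varying of index $1-\beta$, the function $\Psi(R):=\int_1^Rds/\Phi(s)$ is regularly varying of index $\beta$, and its inverse $r$ is regularly varying of index $1/\beta$.

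Define measures $\pi_R$ on $\Sp\times[0,\infty)$ by
\[
\int\psi\,d\pi_R:=\frac1{\Phi(R)}\int_{\R^N}\int_0^{|z|}\psi(\hat z,s/R)\,ds\ \cJ(z)\,dz .
\]
For a bounded Borel set $E$, formula \eqref{H} becomes
\begin{equation}\label{Hpi}
H[U^*\one_E](y,\nu)=\Phi(R)\int(\omega\cdot\nu)_+\,\one_E(y-Rs\omega)\,d\pi_R(\omega,s).
\end{equation}
Since $\Phi(\infty)=\infty$, for $f\in C(\Sp)$ and $\lambda>0$ we have
\[
\int f(\omega)\one_{[0,\lambda]}(s)\,d\pi_R=\frac1{\Phi(R)}\int_0^{\lambda R}\!\!\int_{|z|>s}f(\hat z)\cJ(z)\,dz\,ds\longrightarrow\lambda^{1-\beta}\int f\,d\sigma .
\]
Hence, as $R\to\infty$,
\begin{equation}\label{vague}
\pi_R\to\pi:=\sigma\otimes\pi_0\ \text{ vaguely},\qquad\text{where }\pi_0([0,\lambda])=\lambda^{1-\beta}.
\end{equation}
For $\beta=1$, $\pi_0$ is the unit mass at $0$.

\subsection{Lower bound for $\Omega(t)$}
We show that $U$ is close to $U^*$ except in a layer behind the front. The layer must be thin enough to carry a negligible part of the flux, and wide enough that the epidemic has time to grow in it. We take its width to be
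\[
w=w(R):=\Phi(R)^{1+\beta}.
\]
Since $\Phi(s)=s^{1-\beta+o(1)}$ and $(1+\beta)(1-\beta)<1$, as $R\to\infty$ we have
\begin{equation}\label{layer}
w\to\infty,\qquad w=o(R),\qquad\Phi(w)=o(\Phi(R)),\qquad\ln w=o\big(w/\Phi(R)\big).
\end{equation}

\begin{lemma}\label{flux}
Let $A=W+B_\epsilon$ and $E_R=(R-w)A$. For large $R$, uniformly in $(x,\nu)\in\Nor(A)$ and $|R'-R|\le w$,
\begin{align}
(\cJ*\one_{E_R})(R'x)&\ge w^{-2},\label{seed}\\
H[U^*\one_{E_R}](R'x,\nu)&\ge\big(1-C_W\epsilon-o(1)\big)\,\Phi(R)\,x\cdot\nu .\label{fluxlow}
\end{align}
\end{lemma}

\begin{proof}
Put $C_1=\max_A|x|$. We claim that for each fixed $C$ and all large $R$,
\begin{equation}\label{geo}
z\cdot\nu\ge3C_1w\ \text{ and }\ |z|\le Cw\quad\Longrightarrow\quad R'x-z\in E_R .
\end{equation}
Indeed, $E_R$ contains the ball of radius $\varrho=\epsilon(R-w)$ centred at $(R-w)x-\varrho\nu$. Let $y=(R'-R+w)x$, so that $|y|\le2C_1w$. The squared distance from $R'x-z$ to the centre is
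\[
|\varrho\nu+y-z|^2\le\varrho^2-2C_1\varrho w+(2C_1+C)^2w^2 .
\]
This is at most $\varrho^2$ because $w=o(\varrho)$.

Let $C_2=3C_1/\theta_0$. The functions $(\omega\cdot\nu-\theta_0)_+$, $\nu\in\Sp$, form a compact subset of $C(\Sp)$, and their $\sigma$-integrals are at least $\theta_0$. By \eqref{geo} and $(\mathbf R_\beta)$,
\[
(\cJ*\one_{E_R})(R'x)\ge\int_{C_2w<|z|\le2C_2w}(\hat z\cdot\nu-\theta_0)_+\,\cJ\,dz\ge\big[(1-2^{-\beta})\theta_0-o(1)\big]\tau(C_2w).
\]
Since $\tau(s)=s^{-\beta+o(1)}$, this proves \eqref{seed}.

For \eqref{fluxlow} it is enough to consider sequences $R_n\to\infty$, $|R_n'-R_n|\le w_n:=w(R_n)$, and $(x_n,\nu_n)\to(x,\nu)$ in $\Nor(A)$. Fix $\theta\in(0,1)$. Since $x$ is regular, the function $\lambda(\omega):=(1-\theta)\ell_A(x,\omega)$ is positive and continuous on $\{\omega\cdot\nu\ge\theta\}$. The corresponding points $x-\lambda(\omega)\omega$ form a compact subset of $\inte A$.

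So for large $n$ and all such $\omega$, the point $R_n'x_n-s\omega$ lies in $E_{R_n}$ when $s=R_n\lambda(\omega)$. By \eqref{geo} it also lies in $E_{R_n}$ when $s=6C_1w_n/\theta$, and by convexity it does so for all $s$ in between. The set
\[
O=\{(\omega,s):\ \omega\cdot\nu>\theta,\ 0\le s<\lambda(\omega)\}
\]
is relatively open in $\Sp\times[0,\infty)$, and \eqref{Hpi} gives
\[
\frac{H[U^*\one_{E_{R_n}}](R_n'x_n,\nu_n)}{\Phi(R_n)}\ge\int_O(\omega\cdot\nu_n)_+\,d\pi_{R_n}-\frac{\Phi(6C_1w_n/\theta)}{\Phi(R_n)} .
\]
The last term tends to $0$ by \eqref{layer}. By \eqref{vague}, the lower limit of the integral is at least $\int_{\omega\cdot\nu>\theta}(\omega\cdot\nu)\lambda(\omega)^{1-\beta}d\sigma$. As $\theta\to0$ this tends to $\cH_A(x,\nu)$. Now \eqref{fluxlow} follows from \eqref{parallel} and \eqref{subsuper}.
\end{proof}

\begin{lemma}\label{lower}
For every $\varepsilon\in(0,1)$, $U(\cdot,t)\to U^*$ uniformly on $(1-\varepsilon)r(t)W$. In particular this set lies in $\Omega(t)$ for large $t$.
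\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/4)$, put $c=1-2\eta$, and take $A=W+B_\epsilon$ with $C_W\epsilon<\eta$. Call a pair $(R,t)$ {\it good} if
\[
RA\subset\Omega(t)\quad\text{and}\quad U\ge(1-\eta)U^*\ \text{ on }E_R\times[t,\infty).
\]

{\bf Claim}. If $R$ is large and $(R,t)$ is good, then $(R+w/2,\,t')$ is good, where $t'=t+w/(2c\Phi(R))$.

We first move the front. For $s\in[t,t']$ let $R'=R+c\Phi(R)(s-t)$. By \eqref{fluxlow},
\[
H[U(\cdot,s)](R'x,\nu)\ge(1-\eta)^2\,\Phi(R)\,x\cdot\nu>c\,\Phi(R)\,x\cdot\nu\quad\text{on }\Nor(A).
\]
The set of $s\in[t,t']$ for which $R'A\subset\Omega(s)$ is closed and contains $t$. By Lemma \ref{radii}(a), its maximum is $t'$. So $(R+w/2)A\subset\Omega(t')$.

Next we fill the layer. By \eqref{seed} and \eqref{duh}, $u+v\ge c_1w^{-2}$ on $RA$ at time $t+1$, with $c_1>0$ independent of $R$ and $t$. For large $R$, every $x_0\in(R-w/2)A$ satisfies $B_{L(\eta)}(x_0)\subset RA$. Lemma \ref{growth} gives $U\ge(1-\eta)U^*$ on $(R-w/2)A$ from time $t+C\ln w$ on. By \eqref{layer} this time precedes $t'$. Since $w(\cdot)$ is nondecreasing, $E_{R+w/2}\subset(R-w/2)A$. The claim is proved.

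Since spreading happens, for any large $R_1$ there is $t_1$ such that $(R_1,t_1)$ is good. The claim produces good pairs $(R_n,t_n)$ with $R_n\to\infty$, $R_{n+1}/R_n\to1$, and
\[
c\,(t_{n+1}-t_n)=\frac{R_{n+1}-R_n}{\Phi(R_n)}\sim\Psi(R_{n+1})-\Psi(R_n).
\]
Hence $\Psi(R_n)\sim ct_n$, and so $R_n\sim c^{1/\beta}r(t_n)$. For $t\in[t_n,t_{n+1}]$ we have $U(\cdot,t)\ge(1-\eta)U^*$ on $(R_n-w(R_n))W$, and
\[
R_n-w(R_n)\sim R_{n+1}\sim c^{1/\beta}r(t_{n+1})\ge c^{1/\beta}r(t).
\]
As $\eta$ is arbitrarily small, the lemma follows from this and \eqref{upperU}.
\end{proof}

\subsection{Upper bound for $\Omega(t)$}

\begin{lemma}\label{upper}
For every $\varepsilon>0$, $\Omega(t)\subset(1+\varepsilon)r(t)W$ for large $t$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Let $A$ be one of the bodies $W_n$ of Proposition \ref{body}, chosen so that $A\subset(1+\eta)W$. Let $R_j\to\infty$ and $(x_j,\nu_j)\to(x,\nu)$ in $\Nor(A)$. For every $\delta>0$, \eqref{Hpi} and \eqref{vague} give
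\[
\limsup_{j\to\infty}\frac{H[U^*\one_{R_jA}](R_jx_j,\nu_j)}{\Phi(R_j)}\le\int(\omega\cdot\nu)_+\,\one_{A+B_\delta}(x-s\omega)\,d\pi ,
\]
because the last integrand is upper semicontinuous with compact support. As $\delta\to0$, the right-hand side decreases to $\cH_A(x,\nu)\le x\cdot\nu$. By compactness,
\[
H[U^*\one_{RA}](Rx,\nu)\le(1+\eta)\,\Phi(R)\,x\cdot\nu\quad\text{on }\Nor(A),\text{ for all large }R .
\]

Let $R^+(t)$ be as in Lemma \ref{radii}(b). It is locally Lipschitz and tends to $\infty$. By \eqref{upperU}, $U(\cdot,t)\le(1+\eta)U^*\one_{R^+(t)A}$ for large $t$. Lemma \ref{radii}(b) then gives $(R^+)'\le(1+\eta)^2\Phi(R^+)$ for a.e.\ large $t$. Therefore
\[
R^+(t)\le r\big((1+\eta)^2t+C\big)\sim(1+\eta)^{2/\beta}r(t).
\]
Since $\Omega(t)\subset(1+\eta)R^+(t)W$ and $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Let $\cF^e$ be the one-dimensional operator $\cF$ built from $J_1^e,J_2^e,K^e$. If $\varphi=0$ on $[0,\infty)$ and $U(x)=\varphi(x\cdot e)$, then $\cF[U](x)=\cF^e[\varphi](x\cdot e)$ and
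\[
H[U](0,e)=Q^e[\varphi]:=\mu\int_0^\infty\big[\tau_1^e(s)\varphi_1(-s)+\rho\,\tau_2^e(s)\varphi_2(-s)\big]ds,\qquad\tau_i^e(s):=\int_s^\infty J_i^e .
\]
When $c_0(e)<\infty$, we denote the semi-wave of Theorem A by $\varphi^e$. Thus $Q^e[\varphi^e]=c_0(e)$.

\subsection{Lower bound for $\Omega(t)$}
We bend planar lower solutions around a large convex body, following an idea of Weinberger \cite{W82}. Let $\zeta(s)=\min\{1,(-s)_+\}$. For $e\in\Sp$ and $c\ge0$, a {\bf profile} for $(e,c)$ is a nonincreasing Lipschitz function $\varphi:\R\to\R^2$, with $\varphi=0$ on $[0,\infty)$ and $\varphi(-\infty)\ll U^*$, such that for some $m>0$ and $i=1,2$,
\begin{equation}\label{profile}
\varphi_i\ge m\zeta,\qquad\mathcal D_i[\varphi]:=\cF_i^e[\varphi]+c\varphi_i'\ge m\ \text{ a.e.\ in }(-\infty,0),\qquad Q^e[\varphi]>c .
\end{equation}
A profile for $(e,c)$ is also a profile for all nearby pairs, with $m/2$ in place of $m$. Indeed, $\int J(z)\varphi_i(s-z\cdot e)\,dz$ is continuous in $e$ uniformly in $s$, and $Q^e[\varphi]$ is lower semicontinuous in $e$ by \eqref{H} and Fatou's lemma.

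\begin{lemma}\label{profiles}
If $0\le c<c_0(e)$, then $(e,c)$ has a profile.
\end{lemma}

\begin{proof}
{\bf Case (a)}: $c_0=c_0(e)<\infty$. Take $c/c_0<k_1<k_2<1$ and $\varphi=(k_1\varphi_1^e,k_2\varphi_2^e)$. Then
\begin{align*}
\mathcal D_1[\varphi]&=k_1(c_0-c)|(\varphi_1^e)'|+(k_2-k_1)a_{12}K^e*\varphi_2^e,\\
\mathcal D_2[\varphi]&=k_2(c_0-c)|(\varphi_2^e)'|+G(k_1\varphi_1^e)-k_2G(\varphi_1^e).
\end{align*}
The first expression is at least $(k_2-k_1)a_{12}(K^e*\varphi_2^e)(0)>0$. For $k_2=k_1$, the second is continuous and positive on $(-\infty,0]$ and has a positive lower limit at $-\infty$. So it has a positive lower bound when $k_2$ is close to $k_1$. The other requirements follow from Theorem A and $Q^e[\varphi]\ge k_1c_0$.

{\bf Case (b)}: $c_0(e)=\infty$. Take $P,\kappa,\epsilon_0$ from Lemma \ref{vector} with $\eta=1/2$. Fix $\lambda>0$ so small that $c\lambda\le\kappa$ and $\int J^e(s)\exp(-\lambda|s|)\,ds\ge1-\epsilon_0$ for the three marginals. For $\epsilon\in(0,1)$ let
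\[
f(s)=\min\{1,\epsilon\exp(-\lambda s)\},\qquad s_\epsilon=\lambda^{-1}\ln(1/\epsilon).
\]
Then $J^e*f\ge(1-\epsilon_0)f$ and $|f'|\le\lambda f$. Since $f=1$ on $(-\infty,-s_\epsilon]$, Lemma \ref{vector} gives $\mathcal D_i[fP]\ge\kappa P_i\tau_i^e(s_\epsilon)$ on $(-\infty,0)$. Hence $\varphi^0:=(f-\epsilon)_+P$ satisfies
\[
\mathcal D_i[\varphi^0]\ge\kappa P_i\tau_i^e(s_\epsilon)-C_0\epsilon\quad\text{on }(-\infty,0),
\]
with $C_0$ independent of $\epsilon$. For at least one index $j$, $\tau_j^e$ is not integrable. Then $\tau_j^e(s_\epsilon)/\epsilon\to\infty$ along a sequence $\epsilon\to0$. We pass part of this surplus to the other equation.

If $j=2$, put $\varphi=\varphi^0+\epsilon(0,n\zeta)$. This raises $\mathcal D_1$ by at least $\epsilon na_{12}(K^e*\zeta)(0)$.

If $j=1$, choose $\delta\in(0,1)$ such that $\zeta_\delta=\zeta(\cdot+\delta)$ has $(J_2^e*\zeta_\delta)(0)>0$, and put $\varphi=\varphi^0+\epsilon(n^2\zeta,n\zeta_\delta)$. For small $\epsilon$ this raises $\mathcal D_2$ by at least
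\[
\epsilon nd_2(J_2^e*\zeta_\delta)(0)\ \text{ on }(-\delta,0),\qquad\epsilon\Big[n^2\delta\min_{[0,u^*]}G'-n(\Lambda+c)\Big]\ \text{ on }(-\infty,-\delta).
\]

In either case, fix $n$ so large that the gain exceeds $2C_0\epsilon$. The loss in $\mathcal D_j$ is $O(\epsilon)$, and the surplus absorbs it for small $\epsilon$ in our sequence. For such $\epsilon$ we also have $\varphi(-\infty)\ll U^*$, $\varphi_i\ge m\zeta$ for some $m>0$, and $Q^e[\varphi]=\infty$.
\end{proof}

\begin{lemma}\label{bend}
Let $A$ be a smooth body with support function $s_A$, such that $(e,s_A(e))$ has a profile for every $e\in\Sp$. If spreading happens, then $U(\cdot,t)\to U^*$ uniformly on $(1-\varepsilon)tA$ for every $\varepsilon\in(0,1)$.
\end{lemma}

\begin{proof}
{\bf Step 1}. Construction of a lower solution.

By compactness there are finitely many functions $\varphi^j$, and continuous $\chi_j:\Sp\to[0,1]$ with $\max_j\chi_j\equiv1$, such that $\varphi^j$ is a profile for $(e,s_A(e))$ whenever $\chi_j(e)>0$, with a common $m$. Let $q$ be the gauge of $A$. For $x\ne0$ put
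\[
\nu(x)=\frac{\nabla q(x)}{|\nabla q(x)|},\qquad c(x)=\frac1{|\nabla q(x)|}=s_A(\nu(x)),\qquad\xi(x,t)=c(x)\big(q(x)-t\big).
\]
Define $U^j(x,t)=\chi_j(\nu(x))\varphi^j(\xi(x,t))$, with $U^j(0,t)=0$, and let $\ul U=\max_jU^j$ componentwise. Then $\ul U(\cdot,t)$ vanishes outside $tA$, and $\ul U\le\ol P$ for some constant $\ol P\ll U^*$.

The functions $\nu$ and $c$ are continuous and homogeneous of degree $0$. So for bounded $z$, as $|x|\to\infty$,
\[
\xi(x-z,t)=(1+o(1))\big[\xi(x,t)-z\cdot\nu(x)\big]+o(1)
\]
uniformly in $t$. Each $\varphi^j$ is continuous and has limits at $\pm\infty$. Therefore
\begin{equation}\label{flat}
U^j(x-z,t)-\chi_j(\nu(x))\,\varphi^j\big(\xi(x,t)-z\cdot\nu(x)\big)\to0\quad\text{as }|x|\to\infty,
\end{equation}
uniformly in $t$ and locally uniformly in $z$.

{\bf Step 2}. The differential inequalities.

By \eqref{flat}, \eqref{sub} and \eqref{profile}, for a.e.\ $t$ with $\xi(x,t)<0$,
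\[
\cF_i[U^j]-\partial_tU_i^j\ge m\,\chi_j(\nu(x))-o(1)\quad\text{as }|x|\to\infty .
\]
All the $\varphi_i^j$ lie between $m\zeta$ and $C\zeta$. So $U_i^j=\ul U_i>0$ at a point implies $\chi_j(\nu(x))\ge m/C$. At such a point we also have $\cF_i[U^j]\le\cF_i[\ul U]$. Hence there is $R_1$ such that
\begin{equation}\label{sub1}
\partial_t\ul U_i\le\cF_i[\ul U]\quad\text{for }|x|\ge R_1\text{ and a.e.\ $t$ with }\ul U_i(x,t)>0 .
\end{equation}

Next let $t_n\to\infty$ and $x_n\to x$ in $\partial A$. Along a subsequence, $\chi_j(\nu(x_n))=1$ for a fixed $j$. By \eqref{flat} and Fatou's lemma,
\[
\liminf_{n\to\infty}H[\ul U(\cdot,t_n)](t_nx_n,\nu(x_n))\ge Q^{\nu(x)}[\varphi^j]>x\cdot\nu(x).
\]
So there is $t_1>0$ such that
\begin{equation}\label{sub2}
H[\ul U(\cdot,t)](tx,\nu)>x\cdot\nu\quad\text{on }\Nor(A),\text{ for }t\ge t_1 .
\end{equation}

{\bf Step 3}. Comparison.

Since spreading happens, there is $t_0$ such that $U(x,t+t_0)\ge\ol P$ for $x\in B_{R_1}\cup t_1A$ and $t\ge t_1$. Suppose that $tA\subset\Omega(t+t_0)$ for $t\in[t_1,t^*]$. Lemma \ref{comp} and \eqref{sub1} give $\ul U(\cdot,t)\le U(\cdot,t+t_0)$ on this interval. By \eqref{sub2} and Lemma \ref{radii}(a), the inclusion continues beyond $t^*$. So the inclusion and the inequality hold for all $t\ge t_1$.

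In particular, both components of $U(\cdot,t+t_0)$ have a positive lower bound on $(t-1)A$ which is independent of $t$. Lemma \ref{growth} and \eqref{upperU} give the conclusion.
\end{proof}

\subsection{Upper bound for $\Omega(t)$}

\begin{lemma}\label{plane}
If $c_0=c_0(e)<\infty$, then $\limsup_{t\to\infty}t^{-1}\max_{\Omega(t)}x\cdot e\le c_0$.
\end{lemma}

\begin{proof}
Let $k>1$, $X(t)=k^2c_0t+X_0$ and $\ol U=k\varphi^e(x\cdot e-X(t))$. By \eqref{SW} and \eqref{sub}, $\ol U_t\ge\cF[\ol U]$ where $x\cdot e<X(t)$. By \eqref{upperU} we can choose $t_0$, and then $X_0$, such that $U\le\ol U$ at $t_0$ and $\Omega(t_0)\subset\{x\cdot e<X(t_0)\}$.

Suppose there is a first time $t^*>t_0$ at which some $x^*\in\Omega(t^*)$ has $x^*\cdot e=X(t^*)$. Lemma \ref{comp} gives $U\le\ol U$ up to $t^*$, so $H[U(\cdot,t^*)](x^*,e)\le kc_0$. A path from $\Omega_0$ which arrives at $x^*$ at time $t^*$ then satisfies
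\[
\gamma(t^*-h)\cdot e\ge X(t^*)-kc_0h-o(h)>X(t^*-h)
\]
for small $h$. This contradicts the choice of $t^*$. Letting $k\downarrow1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The upper bound is Lemma \ref{plane}. The pairs $(e,c)$ which have a profile form a relatively open set containing $\Sp\times\{0\}$. So Lemma \ref{bend} applies to a small ball, and by Lemma \ref{plane} this ball lies in $W_0$. Thus $0\in\inte W_0$.

Let $E\subset\inte W_0$ be compact. For small $\epsilon$, the smooth body $A=\operatorname{conv}(E\cup\{0\})+B_\epsilon$ lies in $\inte W_0$ and contains $E$ in its interior. Then $s_A<c_0$ on $\Sp$, and Lemmas \ref{profiles} and \ref{bend} give the assertions about $tE$.

If $\int|z|\cJ=\infty$, the vectors $p$ with $\int|z\cdot p|\cJ<\infty$ form a proper subspace, and $W_0$ contains its orthogonal complement. If $\int|z|\cJ<\infty$, then every $c_0(e)$ is finite and $W_0$ is a body. Each point $y$ of the compact set $(1+\varepsilon)\partial W_0$ satisfies $y\cdot e>c_0(e)$ for some $e$. So there are $e_1,\dots,e_n$ and $k>1$ with
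\[
\bigcap_j\{x:\ x\cdot e_j\le kc_0(e_j)\}\subset(1+\varepsilon)W_0 .
\]
Lemma \ref{plane}, applied in these directions, gives $\Omega(t)\subset(1+\varepsilon)tW_0$ for large $t$.
\end{proof}

\end{document}
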